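\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\ones}{\mathbf{1}}

\title{Forecast Elicitation without Expected Arbitrage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forecasts are often bought from a panel of experts, using payments under which each expert does best by reporting her true belief. Experts who can share their payments may nonetheless profit from misreporting together. Neyman and Roughgarden gave a strictly proper contract under which no coalition gains in {\em every} outcome. They asked whether a contract can also exclude {\em expected arbitrage}: a joint misreport that raises the coalition's expected total payment according to the belief of each of its members.

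We find a threshold between three and four experts. For three experts and any number of outcomes, we give a simple, self-financed, strictly proper contract with no expected arbitrage. For four or more experts, we prove that no such contract can pay each expert a score minus a baseline computed from the other reports, {\em even} if the scores and baselines are arbitrary functions and the budget need not balance. The impossibility extends to contracts of any form that are smooth on each ordering of the reports, or whose stakes vary continuously. We leave open the existence of contracts outside these three classes. Finally, for any number of experts, we construct a single scoring rule that excludes expected arbitrage on any given finite grid of beliefs, or with probability $1-\eps$ under any given distribution of beliefs.
\end{abstract}

\section{Introduction}
\label{s-intro}
A decision maker who needs the probability of an uncertain event, such as a product shipping on time or a candidate winning an election, will often consult several experts. The standard way to reward them is with a strictly proper scoring rule, under which an expert's expected payment is highest when she reports what she believes. This guarantee concerns an expert acting {\em alone}. Members of a panel, however, frequently know one another, and can agree to coordinate their reports and divide their earnings. Under the quadratic rule, for example, two experts who disagree earn more in total, whatever happens, if both report the average of their beliefs. The decision maker then sees a consensus that does not exist.

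Protection against such collusion can mean two things. The weaker requirement is that no coalition can make a {\em riskless} profit, or arbitrage. Neyman and Roughgarden~\cite{nr} showed that this can be achieved. But the experts in this model are risk-neutral, and have no reason to insist on a riskless profit: a coalition will be content with a misreport that all of its members {\em expect} to be profitable. Neyman and Roughgarden call this expected arbitrage. They observe that their own contracts admit it once there are three experts, and end with the following question (\cite[\S5]{nr}; see also \cite[Question 4.5.2]{thesis}). Can a strictly proper contract be free of expected arbitrage? \\

\noindent{\bf Our Contributions.} Let $m$ be the number of experts. All of our results hold for any number $n\ge2$ of outcomes.
\begin{enumerate}
\item[(i)] For $m\le3$ the answer is yes, and the contract can be self-financed (Theorem~\ref{t-cycle}).
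\item[(ii)] For $m\ge4$ the answer is no for all {\em baseline contracts}, which pay an expert a score for her own report minus a function of the other reports and the outcome (Theorem~\ref{t-base}). We assume no continuity, measurability, symmetry or budget balance. A coalition of at most three experts always suffices, and this size is best possible.
\item[(iii)] For $m\ge4$ the answer remains no when the other reports may change an expert's scoring rule itself, provided that either her stakes vary continuously (Theorem~\ref{t-stakes}) or the payments are continuously differentiable on each ordering of the reports (Theorem~\ref{t-smooth}). In the second class, anonymous contracts already fail at $m=3$.
\item[(iv)] For every $m$, the answer is yes if the probabilities that experts believe lie in a given closed set containing no interval (Theorem~\ref{t-layer}). Such a set can be any finite grid, or can carry probability $1-\eps$.
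\end{enumerate}
We do not rule out a contract for $m\ge4$ that lies outside all three classes in (ii) and (iii); see \S\ref{s-disc}.

The threshold has a simple explanation. If the total payment of a pair responds to both of their reports, they can profit by moving toward each other. So in every pair, one expert must {\em cancel} the other, by taking the opposite side of her bets. But no expert can be cancelled twice, since she and her two cancellers would then jointly be paid for her errors. There are $\binom m2$ pairs and at most $m$ cancellations, and so $m\le3$. The work lies in showing that a contract must have this structure when we assume nothing about its baselines, or when its incentives may be arbitrarily weak.

\subsection{Related Work}
\label{s-relwork}
Proper scoring rules and their description by convex functions are classical~\cite{savage,gr}. Building on an observation of French~\cite{french}, Chun and Shachter~\cite{cs} found arbitrage in separately applied scoring rules, competitive scoring rules~\cite{kg}, weighted-score wagering~\cite{lambert} and market scoring rules~\cite{hanson}. Freeman, Pennock, Peters and Waggoner~\cite{fppw} removed it when reports are bounded away from $0$ and $1$, or when strict properness is weakened. Neyman and Roughgarden~\cite{nr} removed it in general. These positive results concern riskless profit. The contracts in \cite{kg,lambert,hanson,nr} (with wagers held fixed) are all baseline contracts, so Theorem~\ref{t-base} shows that no other choice of score or baseline can make them free of expected arbitrage when $m\ge4$.

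The preprint~\cite{pairs} proposes mechanisms without expected arbitrage. Its Scoring Pairs mechanism pays two matched experts the difference of their quadratic scores, and its analysis treats deviations by the matched pair. This gives the case $m=2$ of Theorem~\ref{t-cycle}. We follow \cite{nr} in letting {\em any} set of experts collude. For $m\ge4$, a matching that is fixed, or drawn secretly and independently of the reports, then does not suffice, because its expected payments form a baseline contract.

Collusion with side payments is also studied in mechanism design, for instance in \cite{gl,schummer,gh}. There, a coalition maximizes the sum of its members' utilities. Here each member evaluates the whole payment under her own belief, and they must agree that a deviation is good. Two of our tools come from earlier work. Lemma~\ref{l-sep} is a version, without differentiability, of the separability argument used for budget-balanced dominant-strategy mechanisms~\cite{lm,hr}. The rule in \S\ref{s-layer} uses Schervish's representation of scoring rules as mixtures of threshold bets~\cite{schervish}.

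\section{Model}
\label{s-model}
We use the model of \cite{cs,nr}.

{\em Experts.} An event has $n\ge2$ possible outcomes, and $\Delta$ is the set of distributions over them. Each expert $i\in N=\{1,\dots,m\}$ is risk-neutral, has a belief $p_i\in\Delta$, and may report any element of $\Delta$. We write $P=(p_1,\dots,p_m)$ for a profile, and $P_{-i}$ for the profile without $i$.

{\em Contracts.} A contract $\Pi$ specifies a real payment to each expert for every profile of reports and every outcome. Let $\Pi_i(P;x)$ be the expected payment to $i$ when $P$ is reported and the outcome has distribution $x$. This is an affine function of $x$, which we denote by $\Pi_i(P)$. For a coalition $C\subseteq N$, let $\Pi_C=\sum_{i\in C}\Pi_i$. A contract is {\em self-financed} if $\Pi_N=0$, and {\em anonymous} if permuting the reports permutes the payments in the same way.

{\em Properness.} A scoring rule $S$ assigns an affine function $S(q)=S(q;\cdot)$ to each report $q$. It is {\em proper} if $S(p;p)\ge S(q;p)$ for all $p,q$, and {\em strictly proper} if the inequality is strict for $q\ne p$. A contract is strictly proper if $q\mapsto\Pi_i(q,P_{-i})$ is strictly proper for every $i$ and $P_{-i}$. A {\em baseline contract} has the form
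\[
\Pi_i(P;x)=S_i(p_i;x)-B_i(P_{-i};x).
\]
It is strictly proper exactly when each $S_i$ is, whatever the baselines $B_i$ may be.

{\em Collusion.} A deviation by $C$ from $P$ is a profile $Q$ that agrees with $P$ outside $C$. Its {\em gain} is the affine function $D=\Pi_C(Q)-\Pi_C(P)$. The deviation is an {\em arbitrage} if the gain is nonnegative in every outcome and positive in some outcome.

\begin{definition}[Expected arbitrage~\cite{nr}]
A deviation by $C$ from $P$ is an {\em expected arbitrage} if $D(p_i)\ge0$ for all $i\in C$, with strict inequality for some $i\in C$. We call it {\em strict} if $D(p_i)>0$ for all $i\in C$.
\end{definition}

Our constructions exclude all expected arbitrage, and our impossibility results exhibit a strict one. So neither depends on how indifferent experts behave.

\section{Mechanism}
\label{s-mech}
Our contract for small panels arranges the experts in a cycle and uses each one's neighbor as her baseline. It can be viewed as a market scoring rule~\cite{hanson} whose two ends have been joined.

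\begin{definition}[Cyclic contract]
Given a strictly proper scoring rule $S$ and $m\ge2$, the cyclic contract pays $\Pi_i(P)=S(p_i)-S(p_{i+1})$, with indices taken modulo $m$.
\end{definition}

\begin{theorem}
\label{t-cycle}
For $m\in\{2,3\}$, the cyclic contract is strictly proper, self-financed, and admits no expected arbitrage.
\end{theorem}
\begin{proof}
The first two properties are immediate, and they dispose of single experts and of $C=N$. Any other coalition has the form $\{i,i+1\}$ with $m=3$. Its total payment is $S(p_i)-S(p_{i+2})$, so the gain from reporting $Q$ is $D=S(q_i)-S(p_i)$. If $q_i=p_i$ then $D=0$. Otherwise $D(p_i)<0$.
\end{proof}

If only {\em pairs} can collude, any number of experts can be handled. Take $\Pi_i(P)=S(p_i)-\sum_{j\ne i}S(p_j)$; the total payment of a pair then depends on neither of their reports. We show next that allowing triples changes the answer.

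\section{Analyzing Contracts for Four or More Experts}
\label{s-imp}

\subsection{Preliminaries}
{\em Reduction to a segment.} We will only use beliefs and reports on one nondegenerate line segment in $\Delta$, which we identify affinely with $[0,1]$. (In particular, our results cover rules such as the logarithmic rule, which are finite only in the interior of $\Delta$.) We also fix the reports of all but four experts at $0$. A strict expected arbitrage among these four is one for the original contract, so from now on $N=\{1,2,3,4\}$. We write $\sigma_i(P)$ and $\sigma_C(P)$ for the slopes in $x$ of $\Pi_i(P)$ and $\Pi_C(P)$, and $t\ones$ for the profile $(t,t,t,t)$. Call a contract {\em stable} if it admits no strict expected arbitrage. \\

\noindent{\em Proper rules on an interval.} Let $F$ be a proper rule, and let $f(y)$ be the slope of $F(y)$. For $y<y'$, the function $F(y')-F(y)$ is nonpositive at $y$ and nonnegative at $y'$. Hence $f$ is nondecreasing (strictly increasing if $F$ is strictly proper), and
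\begin{equation}
\label{e-step}
F(y';x)-F(y;x)=\big(f(y')-f(y)\big)(x-\theta)\quad\text{for some }\theta\in[y,y'].
\end{equation}
Also, $F(y;y)=\max_qF(q;y)$ is convex in $y$ with subgradient $f(y)$. This gives the {\em envelope identity}
\begin{equation}
\label{e-env}
F(y';y')-F(y;y)=\int_y^{y'}f(t)\,dt .
\end{equation}
Since (\ref{e-env}) is linear in $F$, it holds for every linear combination of proper rules. Note that a rule which ignores the report is proper.

\subsection{Baseline contracts}
We start with a special case in which the counting argument can be seen directly.

\begin{proposition}
\label{p-easy}
Let $S(p;x)=px-p^2/2$ be the quadratic rule. No contract for four experts of the form $\Pi_j(P)=\sum_kb^k_jS(p_k)$, with all $b^k_k>0$, is stable.
\end{proposition}
\begin{proof}
Suppose it is stable, and let $b^k_C=\sum_{j\in C}b^k_j$. If $b^k_C<0$ for some $k\in C$, then a coalition $C$ with a common belief gains from any misreport by $k$. So $b^k_C\ge0$ for $k\in C$. Say that $j$ cancels $k$ if $b^k_{\{j,k\}}=0$. If two experts $i,j$ cancel $k$, then $b^k_{\{i,j,k\}}=-b^k_k<0$. There are therefore at most four cancellations, and one of the six pairs $C=\{k,l\}$ has $b^k_C,b^l_C>0$. Let $k$ and $l$ disagree, and let both report the average of their beliefs with these weights. Since $S$ is strictly concave in the report, their gain is positive for every $x$.
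\end{proof}

A general baseline contract poses two difficulties. The baselines may combine the reports in an arbitrary way, and the scores may jump, so that one expert's move cannot be offset exactly by another's. The next two lemmas deal with these in turn.

\begin{lemma}
\label{l-sep}
Let $a_0\le a_1<b_0\le b_1$, and let $E(a,b)$, for $(a,b)\in[a_0,a_1]\times[b_0,b_1]$, be affine functions with bounded slopes. Suppose $E$ satisfies the envelope identity in $a$ for each fixed $b$, and in $b$ for each fixed $a$. Then
\[
E(a_1,b_1)-E(a_1,b_0)=E(a_0,b_1)-E(a_0,b_0).
\]
\end{lemma}
\begin{proof}
Let $M(a,b)=E(a,b)-E(a,b_0)-E(a_0,b)+E(a_0,b_0)$, with slope $\mu(a,b)$. Then $M$ satisfies the envelope identity in each variable, and vanishes when $a=a_0$ or $b=b_0$. Therefore
\[
(b-a)\mu(a,b)=M(a,b;b)-M(a,b;a)=\int_{b_0}^b\mu(a,y)\,dy-\int_{a_0}^a\mu(y,b)\,dy .
\]
Put $\kappa=4/(b_0-a_1)$ and $A=\sup|\mu(a,b)|e^{-\kappa(a+b)}<\infty$. Each integral has absolute value at most $Ae^{\kappa(a+b)}/\kappa$, so $A\le A/2$. Hence $\mu=0$. Then $M(a,b;b)=\int_{b_0}^b\mu(a,y)\,dy=0$ as well, and $M=0$.
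\end{proof}

\begin{lemma}
\label{l-two}
Let $X$ be a nonconstant proper rule on $[2/3,1]$, and $Y$ a nonconstant proper rule on $[0,1/3]$. There are $a<a'\le1/3$ and $2/3\le b'<b$ such that
\[
D=X(b')-X(b)+Y(a')-Y(a)
\]
is positive at both $a$ and $b$.
\end{lemma}
\begin{proof}
Define the {\em mass} of an interval to be the increase in the slope of the relevant rule across it. By (\ref{e-step}), both $[2/3,1]$ and $[0,1/3]$ have positive mass. Suppose $[b',b]$ has mass $c$ and length $\ell$, and $[a,a']$ has mass $c'$ and length $\ell'$. By (\ref{e-step}), $D(x)=c'(x-\alpha)-c(x-\beta)$ with $\alpha\in[a,a']$ and $\beta\in[b',b]$. So $D(b)\ge c'/3-c\ell$ and $D(a)\ge c/3-c'\ell'$, and it suffices to arrange that
\[
3c\ell<c'\qquad\text{and}\qquad3c'\ell'<c .
\]
To {\em halve} an interval, replace it by a half that has at least half of its mass. This multiplies the product of mass and length by a factor in $[1/4,1/2]$. Halve both initial intervals twice, so that $\ell=\ell'=1/12$ and $c,c'>0$. If both inequalities hold, we are done. Otherwise, by symmetry, suppose the first fails, and keep halving the upper interval until it first holds. At that point $3c\ell\ge c'/4$. Thus $c\ge c'/(12\ell)\ge c'>3c'\ell'$, which is the second inequality.
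\end{proof}

\begin{theorem}
\label{t-base}
For $m\ge4$, every strictly proper baseline contract admits a strict expected arbitrage by a coalition of at most three experts. The beliefs and reports involved can be taken from any given segment.
\end{theorem}

The proof follows that of Proposition~\ref{p-easy}, except that an expert may now have one canceller when her report is the highest and another when it is the lowest. We therefore count ordered pairs.

\begin{proof}
Suppose no coalition of size at most three has a strict expected arbitrage.

{\em Step 1: pair totals are proper.} Fix $j\ne k$ and the reports of the other two experts. The change in $\Pi_{\{j,k\}}$ when $k$ moves from $y$ to $y'$ is the change in $S_k-B_j$, which does not depend on $p_j$. Taking $p_j=y$, so that both experts believe $y$, shows that this change is nonpositive at $x=y$. Thus $S_k-B_j$ and $\Pi_{\{j,k\}}$ are proper rules in $p_k$, for all values of the other reports. In particular, $B_j$ satisfies the envelope identity in each of its arguments.

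{\em Step 2: extreme reports act separately.} Let $i,j,k$ be distinct, and fix the fourth report. By Step 1, the slope of $S_i+S_k-B_j$ is nondecreasing in both $p_i$ and $p_k$, and so is bounded on $[0,1]^2$. The slopes of $S_i$ and $S_k$ are also bounded, and hence so is that of $B_j$. Lemma~\ref{l-sep} therefore applies to $B_j$ as a function of $p_i$ and $p_k$. Changing the other reports one at a time, we obtain:
\begin{quote}
$(*)$ Suppose $k$ moves between two reports that are both strictly above all the others. Subject to this condition, the change in each $\Pi_j$ does not depend on the other reports. The same holds with `below' in place of `above'.
\end{quote}

{\em Step 3: cancellations.} For $k\in C$, let $X^k_C(y)$ be $\Pi_C$ when $k$ reports $y$ and the others report $1/2$. Say that $j\neq k$ {\em cancels $k$ above} if $X^k_{\{j,k\}}$ is constant on $[2/3,1]$, and {\em cancels $k$ below} if it is constant on $[0,1/3]$.

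Suppose two experts $i$ and $j$ cancel $k$ above. On $[2/3,1]$ we then have
\[
X^k_{\{i,j,k\}}=X^k_{\{i,k\}}+X^k_{\{j,k\}}-X^k_{\{k\}}=\text{constant}-S_k .
\]
Let $p_k=2/3$ and $p_i=p_j=2/3-\eta$, with the fourth report at $1/2$, and let $k$ report $1$. By $(*)$, the gain of $\{i,j,k\}$ is $S_k(2/3)-S_k(1)$. By strict properness this is positive at $2/3$, and hence also at $2/3-\eta$ for small $\eta>0$, a contradiction. So each expert is cancelled above at most once. Symmetrically, she is cancelled below at most once. There are thus at most eight cancellations in all.

There are twelve ordered pairs $(k,l)$. So for one of them, $l$ does not cancel $k$ above and $k$ does not cancel $l$ below. Let $C=\{k,l\}$. By Step 1, Lemma~\ref{l-two} applies to $X=X^k_C$ and $Y=X^l_C$. Let $k$ and $l$ believe $b$ and $a$ and report $b'$ and $a'$, with the others at $1/2$. By $(*)$, their gain is the function $D$ of that lemma. This is a strict expected arbitrage, a contradiction.
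\end{proof}

\subsection{Contracts with variable stakes}
A contract might also use the other reports to decide {\em how much} an expert has at stake. Say that a contract has {\em continuous stakes} on a segment if there are continuous positive functions $c_i$ on $[0,1]^m$ with
\[
\frac{\partial\Pi_i}{\partial p_i}(P;x)=c_i(P)(x-p_i).
\]
An example is a quadratic or logarithmic score, multiplied by a continuous positive function of the other reports, minus an arbitrary baseline. The payments themselves need not be continuous.

\begin{theorem}
\label{t-stakes}
For $m\ge4$, a contract with continuous stakes on some segment admits a strict expected arbitrage.
\end{theorem}

The idea is to magnify the contract around a unanimous profile, where it looks like a baseline contract. Stability itself keeps the magnified payments bounded.

\begin{proof}
Suppose the contract is stable, and let $P$ and $Q$ agree outside $C$. Stability at $P$ and at $Q$ shows that $\Pi_C(Q)-\Pi_C(P)$ is nonpositive at some $p_i$ and nonnegative at some $q_j$, with $i,j\in C$. Consequently:
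\begin{enumerate}
\item[(a)] $\Pi_C(Q)-\Pi_C(P)$ has a zero in the convex hull of these reports;
\item[(b)] if $\max_{i\in C}p_i<\min_{i\in C}q_i$, then $\sigma_C(P)\le\sigma_C(Q)$.
\end{enumerate}
By (b), $t\mapsto\sigma_N(t\ones)$ is nondecreasing, so it has a finite derivative at some $s\in(0,1)$. By (b) again, $\sigma_N(P)=\sigma_N(s\ones)+O(\eps)$ whenever all reports are within $2\eps$ of $s$.

We claim that each $\sigma_i$ obeys a similar bound. Take $t<t'$ within $2\eps$ of $s$. Go from $t\ones$ to $t'\ones$ by first moving everyone except $i$, and then moving $i$. The first move does not decrease $\sigma_{N\setminus i}$, so it increases $\sigma_i=\sigma_N-\sigma_{N\setminus i}$ by at most $O(\eps)$. The second changes $\sigma_i$ by $O(\eps)$, as $c_i$ is bounded. So the four numbers $\sigma_i(t'\ones)-\sigma_i(t\ones)$ are at most $O(\eps)$. Their sum is nonnegative, so they are $O(\eps)$ in absolute value.

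Since $c_i$ is bounded, it follows that $\sigma_i$, and therefore $\sigma_{N\setminus i}$, is within $O(\eps)$ of its value at $s\ones$ when $|p_i-s|\le\eps$ and the others all report $s-2\eps$, or all report $s+2\eps$. Applying (b) to $N\setminus i$ extends this to every $P\in[s-\eps,s+\eps]^4$, which proves the claim.

Now go from $s\ones$ to such a $P$ by the same two moves. The change in $\Pi_i$ during the first move is the change in $\Pi_N$ minus that in $\Pi_{N\setminus i}$. These two changes, and the change in $\Pi_i$ during the second move, each have slope $O(\eps)$ and, by (a), a zero within $\eps$ of $s$. Therefore the contracts
\[
\Pi^\eps_i(U;z)=\eps^{-2}\big[\Pi_i(s\ones+\eps U;\,s+\eps z)-\Pi_i(s\ones;\,s+\eps z)\big],\qquad U\in[0,1]^4,\ z\in[0,1],
\]
are uniformly bounded as $\eps\to0$. By Tychonoff's theorem they have a cluster point $\Pi^0$ under pointwise convergence. Each $\Pi^\eps$ is stable. So is $\Pi^0$, since a strict expected arbitrage consists of finitely many strict inequalities. Finally, continuity of $c_i$ gives
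\[
\Pi^0_i(u,U_{-i};z)-\Pi^0_i(0,U_{-i};z)=c_i(s\ones)\,(uz-u^2/2).
\]
Thus $\Pi^0$ is a stable, strictly proper baseline contract, contradicting Theorem~\ref{t-base}.
\end{proof}

\subsection{Smooth contracts}
Theorem~\ref{t-stakes} leaves two natural possibilities: an expert's stakes could depend on her {\em rank}, or could fade to zero as the panel approaches agreement. Say that a contract is {\em rankwise smooth} on a segment if, for each permutation $\pi$, its payments on the closed set $\{P\in[0,1]^m:p_{\pi(1)}\le\dots\le p_{\pi(m)}\}$ extend to continuously differentiable functions. This includes all continuously differentiable contracts, as well as smooth functions of the reports and their median, minimum and maximum.

\begin{theorem}
\label{t-smooth}
Let $\Pi$ be strictly proper, and rankwise smooth on some segment. If $m\ge4$, or if $m\ge3$ and $\Pi$ is anonymous, then $\Pi$ admits a strict expected arbitrage.
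\end{theorem}

Throughout this subsection, suppose that $\Pi$ is strictly proper, rankwise smooth and stable, and that all reports lie in $(0,1)$. The lemmas below hold for three experts as well as for four. We use stability in the following form.
\begin{quote}
$(**)$ If $C$ can move its reports in both directions along a line through $P$ on which $\Pi_C$ is differentiable, then the derivative of $\Pi_C$ along that line has a zero in $[\min_{i\in C}p_i,\max_{i\in C}p_i]$.
\end{quote}
Indeed, otherwise a small move in one of the two directions is a strict expected arbitrage.

On the closed region where $p_k$ is a largest report, let $\partial_k$ denote the right derivative in $p_k$. The derivatives $\partial_k\Pi_j$ are continuous on this region. Define $u^k_j(s)=\partial_k\sigma_j(s\ones)$. Define $d^k_j(s)$ in the same way, using the left derivative on the region where $p_k$ is a smallest report. Write $u^k_C$ and $d^k_C$ for the sums over $j\in C$. The reflection $x\mapsto1-x$ exchanges $u$ and $d$, so every statement about one has a counterpart for the other.

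\begin{lemma}
\label{l-local}
(i) If $p_k$ is a largest report, and $x$ and all reports are within $\eps$ of $s$, then
\[
\partial_k\Pi_j(P;x)=u^k_j(s)(x-p_k)+o(\eps).
\]
(ii) If $k\in C$, then $u^k_C(s)\ge0$ and $d^k_C(s)\ge0$. (iii) If $k,l\in C$ are distinct, then $u^k_C(s)\,d^l_C(s)=0$.
\end{lemma}
\begin{proof}
(i) We first show that
\begin{equation}
\label{e-tie}
\partial_k\Pi_j(P;p_k)=0\qquad\text{whenever }p_j=p_k .
\end{equation}
Raise $p_k$ by $\eta>0$, apply $(**)$ to moves of $k$ for $C=\{k\}$ and for $C=\{j,k\}$, and let $\eta\to0$. This shows that both $\partial_k\Pi_k(P)$ and $\partial_k\Pi_{\{j,k\}}(P)$ vanish at $p_k$, which gives (\ref{e-tie}). Since the slope of $\partial_k\Pi_j(P)$ is $u^k_j(s)+o(1)$, it suffices to prove (i) at one value of $x$. In particular, (\ref{e-tie}) settles $j=k$.

For $j\ne k$, let $b=p_k$, and let $P^y$ be $P$ with $j$'s report replaced by $y$. The envelope identity for $j$ says that
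\[
\Pi_j(P^b;b)-\Pi_j(P;p_j)=\int_{p_j}^b\sigma_j(P^y)\,dy .
\]
This remains true when $k$'s report is raised with $b$ held fixed. Differentiating in $k$'s report and using (\ref{e-tie}) gives $-\partial_k\Pi_j(P;p_j)=u^k_j(s)(p_k-p_j)+o(\eps)$, which is (i) at $x=p_j$.

(ii) Let everyone believe $s$, and let $k$ report $s+\eps$. By (i), the gain of $C$ at $s$ is $-u^k_C(s)\eps^2/2+o(\eps^2)$. So $u^k_C(s)\ge0$, and likewise for $d$.

(iii) Suppose $u=u^k_C(s)$ and $d=d^l_C(s)$ are both positive. Let $p_k=s+\eps$ and $p_l=s-\eps$, with the others at $s$. Move $k$ down at speed $d$ and $l$ up at speed $u$. By (i) and its counterpart, the derivative of $\Pi_C$ at any $x\in[s-\eps,s+\eps]$ is
\[
-du(x-s-\eps)+ud(x-s+\eps)+o(\eps)=2ud\eps+o(\eps).
\]
This is positive for small $\eps$, contradicting $(**)$.
\end{proof}

These constraints say nothing if the vectors $u^k=(u^k_j)_j$ and $d^k=(d^k_j)_j$ vanish, which strict properness alone permits. The next lemma uses a maximum principle to show that stability prevents this.

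\begin{lemma}
\label{l-nonzero}
Neither $u^k$ nor $d^k$ vanishes identically on a nonempty open interval.
\end{lemma}
\begin{proof}
Suppose $u^k=0$ on an open interval $I$. For $a\le b$ in $I$, let $U(a,b)$ and $T(a,b)$ be $\Pi_k$ and $\Pi_N$ when $k$ reports $b$ and all the others report $a$. These are continuously differentiable. By (\ref{e-tie}) and our assumption, $\partial_bU(t,t)=\partial_bT(t,t)=0$. Apply $(**)$ to moves of the common report $a$, for the coalitions $N\setminus k$ and $N$. This gives, for $a<b$ and by continuity also for $a=b$,
\begin{equation}
\label{e-move}
\partial_aU(a,b;a)=\partial_aT(a,b;a),\qquad\text{and}\qquad\partial_aT(a,b)\text{ has a zero in }[a,b].
\end{equation}
Here $\partial_a$ acts on the report only, and not on the point of evaluation.

We claim that, after shrinking $I$, we have $\partial_aU(a,b;a)\le0$ for all $a\le b$ in $I$. By (\ref{e-move}), $\frac{d}{dt}T(t,t;x)=\partial_aT(t,t;x)=\beta(t)(x-t)$ for a continuous function $\beta$. The rule $t\mapsto T(t,t)$ is proper by stability, so $\beta\ge0$.

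If $\beta$ is positive somewhere, shrink $I$ so that $\partial_aT(a,b)$ always has positive slope. The claim then follows from (\ref{e-move}). Otherwise, $T(t,t)$ is a fixed function $T_0$. Stability at unanimous profiles gives $T_0-T(a,b)\ge0$ on $I$. An affine function that is nonnegative on an open interval is either zero or positive throughout it. The latter would give $N$ a strict expected arbitrage. So $T$ is constant, and the claim again follows from (\ref{e-move}).

Let $\sigma(a,b)$ be the slope of $U(a,b)$. We have
\begin{align*}
U(a,b;b)-U(a,a;a)&=\textstyle\int_a^b\sigma(a,y)\,dy,\\
U(b,b;b)-U(a,b;a)&\le\textstyle\int_a^b\sigma(y,b)\,dy,\\
U(b,b;b)-U(a,a;a)&=\textstyle\int_a^b\sigma(y,y)\,dy.
\end{align*}
The first line is the envelope identity for $k$. The second integrates the derivative of $U(y,b;y)$ and uses the claim. The third integrates the derivative of $U(y,y;y)$ and uses $\partial_aU(y,y;y)=\partial_bU(y,y;y)=0$.

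Put $\rho(a,b)=(\sigma(a,b)-\sigma(a,a))/(b-a)$. Add the first two lines, subtract the third, and subtract $(b-a)\sigma(a,a)$ from both sides. The result is
\begin{equation}
\label{e-max}
(b-a)^2\rho(a,b)\le\int_a^b\big[(y-a)\rho(a,y)+(b-y)\rho(y,b)\big]\,dy .
\end{equation}
By strict properness, $\rho>0$ for $a<b$. Also, $\rho$ extends continuously to the diagonal, where it equals $u^k_k=0$. Over a nondegenerate compact subinterval of $I$, it therefore attains a maximum $M>0$ at some $a<b$. At this point the left side of (\ref{e-max}) is $M(b-a)^2$. The right side is strictly smaller, because $\rho\le M$ and $\rho(a,y)<M$ for $y$ near $a$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-smooth}]
By Lemma~\ref{l-nonzero} and continuity, each of the vectors $u^k,d^k$ is nonzero on a dense open set. Fix an $s$ at which all of them are nonzero. Below, (ii) and (iii) refer to Lemma~\ref{l-local}.

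First consider an anonymous contract for three experts, so that the two entries $u^k_j$ with $j\ne k$ are equal. If $u^k_{\{k,l\}}=0$, then $u^k_N=-u^k_k$, and (ii) forces $u^k=0$. So $u^k_{\{k,l\}}>0$. Likewise $d^l_{\{k,l\}}>0$, contradicting (iii).

Now consider four experts. Suppose all $u^k_k$ and $d^k_k$ are positive. As in Proposition~\ref{p-easy}, (ii) applied to triples shows that each $k$ has at most one $l$ with $u^k_{\{k,l\}}=0$, and each $l$ has at most one $k$ with $d^l_{\{k,l\}}=0$. This covers at most eight of the twelve ordered pairs, contradicting (iii).

It remains to treat the case where one of these entries is zero. We use the following observation. Suppose $u^k_k=0$. By (ii), all entries of $u^k$ are nonnegative, so $u^k_j>0$ for some $j\ne k$. By (iii),
\begin{equation}
\label{e-zero}
d^l_C=0\qquad\text{whenever }l\ne k\text{ and }C\supseteq\{j,k,l\}.
\end{equation}
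Taking $l=j$, and using (ii) and $d^j\ne0$, we get
\begin{equation}
\label{e-supp}
d^j_j=-d^j_k>0,\qquad d^j_i=0\ \text{ for }i\notin\{j,k\}.
\end{equation}

By reflection and relabeling, we may assume that this happens with $(k,j)=(1,2)$. Taking $l=4$ in (\ref{e-zero}) gives $d^4_3=0$ and $d^4_N=0$. Then $d^4_4>0$, since otherwise (ii) would make $d^4$ a nonzero nonnegative vector with sum zero. Together with (\ref{e-supp}), this shows that $d^2_{\{2,3\}}$, $d^2_{\{2,3,4\}}$ and $d^4_{\{3,4\}}$ are positive. By (iii),
\[
u^3_{\{2,3\}}=u^3_{\{2,3,4\}}=u^3_{\{3,4\}}=0 .
\]
So $u^3_2=u^3_3=u^3_4=0$, and hence $u^3_1>0$. Now (\ref{e-supp}) with $(k,j)=(3,1)$ gives $d^1_3<0$. Exchanging the roles of $3$ and $4$, we also obtain (\ref{e-supp}) with $(k,j)=(4,1)$, which gives $d^1_3=0$. This is a contradiction.
\end{proof}

\section{Creating Contracts for Large Panels}
\label{s-layer}
The proofs above use beliefs from a whole interval. In many applications beliefs are coarser than this, for example whole percentages. We now show that any closed set of probabilities containing no interval can be protected, for any number of experts. Reports remain unrestricted.

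Let $K\subseteq[0,1]$ be closed with empty interior. We may assume that it contains $0$ and $1$. Choose a sequence of outcomes $\omega_r$ and thresholds $\theta_r\in(0,1)\setminus K$, such that the thresholds paired with each outcome are dense in $[0,1]$. Let $\delta_r>0$ be the distance from $\theta_r$ to $K$, and set $w_1=1$ and $w_{r+1}=w_r\delta_r/(4m)$. The {\em layered rule} is
\[
S(q;x)=\sum_{r\ge1}w_r\,\ones[q(\omega_r)>\theta_r]\,\big(x(\omega_r)-\theta_r\big).
\]
In words, an expert buys $w_r$ bets on $\omega_r$ at price $\theta_r$ whenever her report says that this price is favorable. Each layer outweighs all later layers combined, so a coalition cannot trade one layer against another.

\begin{theorem}
\label{t-layer}
The contract $\Pi_i(P)=S(p_i)$ is bounded and strictly proper, and admits no arbitrage at any profile. It admits no expected arbitrage by any coalition whose members' beliefs have all their coordinates in $K$. For $m\ge2$, the same holds for the anonymous, self-financed contract $\Pi_i(P)=S(p_i)-\frac1{m-1}\sum_{j\ne i}S(p_j)$.
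\end{theorem}
\begin{proof}
The weights decrease at least geometrically, and $m\sum_{t>r}w_t\le2mw_{r+1}=w_r\delta_r/2$. In particular, $S$ is bounded. A truthful report maximizes every term of $S(q;p)$. If $q\ne p$, then $p(\omega_r)<\theta_r<q(\omega_r)$ for some $r$, and that term is strictly smaller. So $S$ is strictly proper.

The gain from a deviation by $C$ is
\[
D(x)=\sum_rw_rz_r\big(x(\omega_r)-\theta_r\big),
\]
where the integer $z_r\in[-m,m]$ is the change in the number of members who buy layer $r$. If all $z_r$ vanish, then $D=0$. Otherwise, let $r$ be the first index with $z_r\ne0$. Suppose $x(\omega_r)\in K$, and $x(\omega_r)-\theta_r$ has the opposite sign to $z_r$. Then
\[
D(x)\le-w_r\delta_r+m\sum_{t>r}w_t<0 .
\]
Some point mass $x$ has these properties, so the deviation is not an arbitrage. If $z_r>0$, some member does not buy layer $r$ when truthful; if $z_r<0$, some member does. When her belief has coordinates in $K$, it also has these properties, so the deviation is not an expected arbitrage.

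Under the self-financed contract, the gain of $C$ is $\frac{m-|C|}{m-1}D$, and the same conclusions follow.
\end{proof}

We note three consequences. First, for two outcomes and $m\ge4$, Theorems~\ref{t-base} and~\ref{t-layer} give an exact criterion. A closed set of beliefs can be protected from expected arbitrage by a strictly proper baseline contract if and only if it contains no interval.

Second, given any distribution over belief profiles and any $\eps>0$, we can choose $K$ so that there is no expected arbitrage with probability at least $1-\eps$. Let $\nu$ be the sum of the distributions of the $mn$ coordinates of the profile. Take a dense sequence of points in $(0,1)$ that are not atoms of $\nu$. Obtain $K$ from $[0,1]$ by deleting, around the $r$th point, an open interval of $\nu$-measure at most $\eps2^{-r}$.

Third, riskless arbitrage can be eliminated without making anyone's payment depend on another report. Chun and Shachter~\cite[Theorem 1]{cs} show that a separately applied binary scoring rule admits arbitrage when it is generated by a continuously differentiable strictly convex function. Theorem~\ref{t-layer} shows that their differentiability assumption is necessary.

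\section{Discussion}
\label{s-disc}
We have shown that three experts can be paid so that no coalition ever agrees that lying is profitable. For four or more, this is impossible for baseline contracts, for contracts with continuous stakes, and for rankwise smooth contracts. It becomes possible again, for any number of experts, if we give up on a set of beliefs of arbitrarily small probability.

One case of the question in \cite{nr} remains open. A strictly proper contract without expected arbitrage for $m\ge4$, if there is one, must fail all three hypotheses on {\em every} segment of beliefs. The other reports would have to alter an expert's scoring rule, the stakes could not be continuous and positive, and the payments could not be rankwise smooth. We do not know whether such a contract exists.

There are also quantitative questions. The weights of the layered rule fall very quickly, so its incentives to report the fine details of a belief are weak, and it would be useful to know the strongest incentives attainable on a given grid with bounded payments. Its analysis also relies on coalitions choosing their reports deterministically, as in \cite{nr}. Finally, our coalitions know the reports of outsiders. This knowledge plays no role in Proposition~\ref{p-easy}, but it may matter for general contracts, and a model in which coalitions are uncertain about these reports is a natural next step.

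\end{document}
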